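\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb{R}}}
\renewcommand{\S}{{\mathbb{S}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\cd}{{\,\cdot\,}}
\newcommand{\ul}{{L^2_{\mathrm{ul}}}}

\title[A short proof of the Strauss conjecture with scattering damping]
{A short proof of the Strauss conjecture for the wave equation with scattering damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamson, Metcalfe, and Wang recently proved small data global existence above the Strauss exponent for three-dimensional semilinear wave equations with spatially dependent scattering damping of any size. We give a short, self-contained proof of their theorem. The energy and Morawetz inequalities are applied to a time primitive of the solution. Together with the fundamental theorem of calculus and a dyadic sum, they yield a weighted Strichartz estimate for the damped operator itself. Only vector fields that commute with this operator are used, and the nonlinear argument closes in a single norm.
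\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the small data problem
\begin{equation}\label{main}
\begin{cases}
\partial_t^2 w-\Delta w+\frac{a}{(1+|x|)^{1+\delta}}\partial_t w=F_p(w),\quad (t,x)\in\R_+\times\R^3,\\
w(0,\cd)=\varepsilon w_{(0)},\quad \partial_t w(0,\cd)=\varepsilon w_{(1)},
\end{cases}
\end{equation}
in which $a,\delta>0$ are arbitrary. The nonlinearity is twice differentiable near the origin and obeys
\begin{equation}\label{Fp}
\sum_{0\le j\le 2}|w|^j|\partial_w^jF_p(w)|\lesssim |w|^p\quad\text{for } |w|\ll1.
\end{equation}

Without damping, John \cite{John} found that $p=1+\sqrt2$ separates blow up from small data global existence. The Strauss conjecture is the corresponding statement in other dimensions; see \cite{GLS}, \cite{Tataru} for existence and \cite{Sideris} for blow up. The damping in \eqref{main} leaves this threshold unchanged. Blow up for $p\le1+\sqrt2$ is treated in \cite{LaiTu}, \cite{LLTW}, \cite{ITW}. Existence for $p>1+\sqrt2$ follows from \cite{MW} if $a$ is small, and it was proved for every $a$ by Adamson, Metcalfe, and Wang \cite{AMW}. Our purpose is to give a simpler proof of their result.

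\begin{theorem}\label{main_thm}
Let $p>1+\sqrt2$, $a,\delta>0$, and $w_{(0)},w_{(1)}\in C_c^\infty(\R^3)$. If $\varepsilon>0$ is small enough, then \eqref{main} has a global solution
$w\in C([0,\infty);H^3)\cap C^1([0,\infty);H^2)$, and $\|w\|_{L^\infty_{t,x}}\lesssim\varepsilon$.
\end{theorem}

For scattering damping that depends on time instead, see \cite{LiuWang}. For the case $\delta=0$, where the threshold does move, see \cite{AMW2}.

The proof in \cite{AMW} conjugates the equation and establishes $r^p$-weighted and ghost weighted estimates. It then controls the commutators with translations and scaling, and it closes with space-time Klainerman--Sobolev inequalities on a dyadic decomposition of the light cone. None of these steps is needed here. We return to the weighted Strichartz norms of \cite{HMSSZ} and \cite{FaWa}, which go back to \cite{Hidano} in the radial case. The norms, the idea of bounding them by combining a local energy estimate with a trace inequality, and their use on the nonlinearity are all due to those works.

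That scheme requires energy and local energy bounds for the undifferentiated solution. For the free equation one obtains these by commuting with Fourier multipliers, which the damping prevents. The damped operator does, however, commute with $\partial_t$, so we may integrate the solution in time. This device is due to Morawetz \cite{Mo61}; see also \cite{IkMa}. We apply it to each dyadic frequency piece of the initial velocity. The damped flow need not preserve the frequency localization, but it preserves the three bounds of Corollary \ref{cor_dyadic}, and these suffice. In contrast to \cite{HMSSZ} and \cite{MW}, we use no fractional Sobolev spaces, no interpolation theorem, and no splitting into a compact region and an exterior one.

\section{Notation}

All functions are real valued. We write $x=r\omega$ with $r=|x|$ and $\omega\in\S^2$, and we set
\[
\partial=(\partial_t,\nabla),\qquad \Box=\partial_t^2-\Delta,\qquad b(r)=a(1+r)^{-1-\delta},\qquad P=\Box+b\,\partial_t .
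\]
Our vector fields are
\[
Z=(\partial_t,\Omega),\qquad \Omega=x\times\nabla .
\]
Since $b$ is radial and independent of $t$, we have $[P,Z]=0$. The symbol $Z^\mu$ denotes any product of $|\mu|$ of these fields. A norm of $Z^{\le2}w$ means the sum of the norms of all $Z^\mu w$ with $|\mu|\le2$.

For a function $h$ on $\R^3$, let
\[
[h](r)=r\|h(r\cd)\|_{L^2(\S^2)},\qquad \|h\|_{\ul}=\sup_{y\in\R^3}\|h\|_{L^2(|x-y|<1)}.
\]
Thus $[h](r)$ is the $L^2$ norm of $h$ over the sphere of radius $r$, and $\|h\|_{L^2}^2=\int_0^\infty[h]^2\,dr$.

Let $\E^k=C([0,\infty);H^{k+1})\cap C^1([0,\infty);H^k)$. The functions $b$, $\nabla b$, and $r\nabla^2b$ are bounded. By Hardy's inequality $\|h/r\|_{L^2}\le2\|\nabla h\|_{L^2}$, multiplication by $b$ is therefore bounded on $H^k$ for $k=0,1,2$. For these $k$, the damping is a bounded perturbation of the free wave group on $H^{k+1}\times H^k$. Hence the equation $Pu=G\in L^1_{\mathrm{loc}}([0,\infty);H^k)$, with data in $H^{k+1}\times H^k$, has a unique solution in $\E^k$. We write $S(t)g$ for the solution of $Pu=0$ with data $(0,g)$.

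\section{Energy and local energy bounds}

We start from the energy inequality and a Morawetz estimate. Multipliers of the kind used below come from \cite{Mo68}, \cite{Sterbenz}, \cite{MetSo}. As in \cite{AMW}, the error caused by the damping is controlled by the dissipated energy, so that $a$ need not be small. See \cite{Mochizuki} for the linear scattering theory of such equations.

\begin{lemma}\label{lem_le}
Let $u\in\E^1$ solve $Pu=0$, and let $m\ge0$ be nonincreasing and integrable on $(0,\infty)$. Then $\|\partial u(t)\|_{L^2}\le\|\partial u(0)\|_{L^2}$ for $t\ge0$, and
\begin{equation}\label{le}
\int_0^\infty\!\!\int_0^\infty m\,[\partial_tu]^2\,dr\,dt\lesssim\|m\|_{L^1(0,\infty)}\|\partial u(0)\|_{L^2}^2,
\end{equation}
with a constant depending only on $a$ and $\delta$.
\end{lemma}

\begin{proof}
Put $E=\|\partial u(0)\|_{L^2}^2$. Pairing the equation with $2\partial_tu$ gives
\begin{equation}\label{energy}
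\|\partial u(T)\|_{L^2}^2+2\int_0^T\!\!\int_{\R^3}b\,(\partial_tu)^2\,dx\,dt=E,
\end{equation}
which proves the first claim.

For \eqref{le}, monotone convergence and homogeneity let us assume that $m$ is bounded and has integral $1$. Let $f(r)=\int_0^r(m+b)\,d\rho$. As $f'$ is nonincreasing,
\[
0\le rf'\le f\le A:=1+a/\delta .
\]
The function $\phi=ru$ satisfies $\phi_{tt}-\phi_{rr}-r^{-2}\Delta_\omega\phi=r\Box u$. We multiply by $2f\phi_r$ and integrate by parts over $[0,T]\times(0,\infty)\times\S^2$. Since $f(0)=0$, the result is
\begin{multline}\label{identity}
\iiint\Bigl(f'(\phi_t^2+\phi_r^2)+\frac{2f-rf'}{r^3}|\nabla_\omega\phi|^2\Bigr)\,d\omega\,dr\,dt\\
=-2\iint f\phi_t\phi_r\,d\omega\,dr\,\Big|_{t=0}^{T}+2\iiint f\phi_r\,r\Box u\,d\omega\,dr\,dt .
\end{multline}
This computation is valid for any smooth, compactly supported function in place of $u$. Because $f$, $f'$, and $f/r$ are bounded, \eqref{identity} extends by density to $H^2((0,T)\times\R^3)$, which contains $u$.

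From $\phi_r^2=r^2u_r^2+\partial_r(ru^2)$ we get $\iint\phi_r^2\,d\omega\,dr=\|\partial_ru\|_{L^2}^2$. So the first term on the right of \eqref{identity} is at most $2AE$. In the second, $r\Box u=-b\phi_t$ and
\[
2fb|\phi_t\phi_r|\le b\phi_r^2+A^2b\phi_t^2 .
\]
The term $b\phi_r^2$ is absorbed on the left, since $b\le f'$. The integral of $A^2b\phi_t^2$ is at most $A^2E$ by \eqref{energy}. The angular term is nonnegative and $m\le f'$, so \eqref{le} follows.
\end{proof}

Next we apply the lemma to a time primitive of the solution.

\begin{corollary}\label{cor_dyadic}
Let $\lambda>0$, and suppose that $g\in L^2$ has Fourier transform supported in $\{\lambda\le|\xi|\le2\lambda\}$. Then, for $t\ge0$ and $m$ as above, $u=S(t)g$ satisfies
\begin{equation}\label{three}
\|\nabla u(t)\|_{L^2}\le\|g\|_{L^2},\qquad
\|u(t)\|_{L^2}\le\lambda^{-1}\|g\|_{L^2},\qquad
\int_0^\infty\!\!\int_0^\infty m\,[u]^2\,dr\,dt\lesssim\lambda^{-2}\|m\|_{L^1}\|g\|_{L^2}^2 .
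\end{equation}
\end{corollary}

\begin{proof}
The first bound is the energy inequality for $u$. Let $W\in\E^2$ solve $PW=0$ with data $(\Delta^{-1}g,0)$. Then $P\partial_tW=0$, $\partial_tW(0)=0$, and
\[
\partial_t^2W(0)=\Delta W(0)-b\,\partial_tW(0)=g .
\]
Hence $u=\partial_tW$. Since $\|\partial W(0)\|_{L^2}\le\lambda^{-1}\|g\|_{L^2}$, the other two bounds are Lemma \ref{lem_le} for $W$.
\end{proof}

\section{Weighted Strichartz estimates}

Condition \eqref{Fp} remains true when $p$ is decreased. We may therefore assume from now on that $1+\sqrt2<p\le5/2$. Set
\[
\gamma=\frac{3-p}{p-1},\qquad\text{so that}\qquad \gamma+1-p=p\gamma-2 .
\]
The inequality $p\gamma<1$ is equivalent to $p^2-2p-1>0$, and this is how the Strauss exponent enters. Since also $\gamma\ge1/3$ and $p>12/5$, we have
\begin{equation}\label{exponents}
p\gamma<1,\qquad 0<\gamma<\tfrac12,\qquad 2<p\gamma+\tfrac p2<3 .
\end{equation}
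The solution and the forcing term will be measured by
\[
\|u\|_{X_T}=\Bigl(\int_0^T\!\!\int_0^\infty r^{p\gamma-2}[u]^p\,dr\,dt\Bigr)^{1/p},\qquad
\|g\|_Y=\int_0^\infty r^\gamma[g]\,dr .
\]

We need one elementary trace inequality; compare \cite[Appendix]{WaYu}.

\begin{lemma}\label{lem_trace}
If $\|\nabla h\|_{L^2}\le K$ and $\|h\|_{L^2}\le\lambda^{-1}K$, then $[h](r)^2\le2\min(r,\lambda^{-1})K^2$.
\end{lemma}

\begin{proof}
For $h\in C_c^\infty$, the function $\phi=rh$ vanishes at $r=0$. So $\phi(r\omega)^2$ is bounded both by $r\int_0^\infty\phi_r^2\,d\rho$ and by $2\int_0^\infty|\phi\phi_r|\,d\rho$. We integrate in $\omega$ and recall that $\iint\phi_r^2\,d\omega\,d\rho=\|\partial_rh\|_{L^2}^2$. This gives
\begin{equation}\label{trace}
[h](r)^2\le r\|\nabla h\|_{L^2}^2,\qquad [h](r)^2\le2\|h\|_{L^2}\|\nabla h\|_{L^2}.
\end{equation}
Both bounds extend to $H^1$ by density.
\end{proof}

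The following is the main linear estimate.

\begin{theorem}\label{thm_str}
For $g\in L^2$, we have
\begin{equation}\label{str}
\|S(t)g\|_{X_\infty}+\sup_{t\ge0}\|S(t)g\|_{\ul}\lesssim\|g\|_Y .
\end{equation}
\end{theorem}

\begin{proof}
For $\lambda\in2^{\mathbb Z}$, let $\widehat{g_\lambda}=\mathbf 1_{\{\lambda\le|\xi|<2\lambda\}}\widehat g$ and $u_\lambda=S(t)g_\lambda$. By Lemma \ref{lem_trace} and the first two bounds in \eqref{three}, we have $[u_\lambda]\lesssim\min(r,\lambda^{-1})^{1/2}\|g_\lambda\|_{L^2}$. Hence
\[
r^{p\gamma-2}[u_\lambda]^p\lesssim\|g_\lambda\|_{L^2}^{p-2}\,m\,[u_\lambda]^2,\qquad
m(r)=r^{p\gamma-2}\min(r,\lambda^{-1})^{\frac p2-1}.
\]
By \eqref{exponents}, the power of $r$ in $m$ lies in $(-1,0)$ for $r<\lambda^{-1}$ and is less than $-1$ for $r>\lambda^{-1}$. So $m$ is decreasing, and $\|m\|_{L^1}\approx\lambda^{2-p\gamma-p/2}$. The third bound in \eqref{three} now gives
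\begin{equation}\label{piece1}
\|u_\lambda\|_{X_\infty}\lesssim\lambda^{-\gamma-\frac12}\|g_\lambda\|_{L^2}.
\end{equation}
The first two bounds in \eqref{three} and Sobolev's inequality also give
\begin{equation}\label{piece2}
\|u_\lambda(t)\|_{\ul}\lesssim\min\bigl(\|u_\lambda(t)\|_{L^6},\|u_\lambda(t)\|_{L^2}\bigr)
\lesssim\min(1,\lambda^{-1})\|g_\lambda\|_{L^2}\le\lambda^{-\gamma-\frac12}\|g_\lambda\|_{L^2}.
\end{equation}

It remains to sum in $\lambda$. We use the Schwarz inequality on each sphere and then Lemma \ref{lem_trace} for $g_\lambda$, with $K=2\lambda\|g_\lambda\|_{L^2}$, to obtain
\[
\|g_\lambda\|_{L^2}^2=\int_{\R^3}g\,g_\lambda\,dx\le\int_0^\infty[g][g_\lambda]\,dr
\lesssim\lambda^{\frac12}\|g_\lambda\|_{L^2}\int_0^\infty\min(\lambda r,1)^{\frac12}[g]\,dr .
\]
Since $0<\gamma<1/2$, summing two geometric series yields
\[
\sum_\lambda\lambda^{-\gamma-\frac12}\|g_\lambda\|_{L^2}
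\lesssim\int_0^\infty\sum_\lambda\lambda^{-\gamma}\min(\lambda r,1)^{\frac12}\,[g]\,dr
\lesssim\int_0^\infty r^\gamma[g]\,dr .
\]
For each $t$, the series $\sum u_\lambda(t)$ converges to $S(t)g$ in $H^1$. Thus \eqref{str} follows from \eqref{piece1}, \eqref{piece2}, and the triangle inequality.
\end{proof}

Duhamel's principle supplies the version that we shall apply.

\begin{corollary}\label{cor_str}
Let $u\in\E^0$ solve $Pu=G\in L^1_{\mathrm{loc}}([0,\infty);L^2)$ with data $(u_0,u_1)\in H^2\times L^2$ supported in $\{r\le R\}$. Then
\begin{equation}\label{inhom}
\|u\|_{X_T}+\sup_{0\le t\le T}\|u(t)\|_{\ul}\lesssim\|u_0\|_{H^2}+\|u_1\|_{L^2}+\int_0^T\|G(t)\|_Y\,dt,
\end{equation}
where the constant depends on $R$ but not on $T$.
\end{corollary}

\begin{proof}
Fix $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and let $G_0=P(\chi(t)u_0)=\chi''u_0+\chi'bu_0-\chi\Delta u_0$. Then
\[
u(t)=\chi(t)u_0+S(t)u_1+\int_0^tS(t-s)(G-G_0)(s)\,ds .
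\]
The first term contributes $O(\|u_0\|_{H^1})$, by \eqref{trace} and the fact that $p\gamma-2+p/2>0$. To the other two we apply \eqref{str} and Minkowski's inequality. Since $\|h\|_Y\lesssim\|h\|_{L^2}$ for $h$ supported in $\{r\le R\}$, we have $\|u_1\|_Y\lesssim\|u_1\|_{L^2}$ and $\int_0^\infty\|G_0\|_Y\,dt\lesssim\|u_0\|_{H^2}$.
\end{proof}

\section{Proof of Theorem \ref{main_thm}}

Let the data be supported in $\{r\le R\}$, and let $\varepsilon\le1$. Constants may now depend on $F_p$, $w_{(0)}$, and $w_{(1)}$, but not on $\varepsilon$ or $T$. Multiplying $F_p$ by a smooth cutoff, we obtain a compactly supported function $F$ that equals $F_p$ on some interval $[-\eta,\eta]$, $\eta>0$, and satisfies
\begin{equation}\label{F}
|F^{(j)}(w)|\lesssim\min(1,|w|^{p-j}),\qquad w\in\R,\quad j=0,1,2 .
\end{equation}
We shall solve $Pw=F(w)$ with the data in \eqref{main} and then show that $|w|\le\eta$.

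\subsection{The truncated problem}

The map $(w,\partial_tw)\mapsto F(w)-b\,\partial_tw$ is globally Lipschitz from $H^1\times L^2$ to $L^2$, and it does not enlarge supports. Picard iteration for $\Box w=F(w)-b\,\partial_tw$ therefore converges on every bounded time interval. It produces a global solution $w\in\E^0$ supported in $\{r\le R+t\}$.

By \eqref{F} and the embedding $H^1\subset L^4$,
\[
\|F(w)\|_{H^1}\lesssim\|w\|_{H^1},\qquad \|F(w)\|_{H^2}\lesssim\|w\|_{H^2}+\|w\|_{H^2}^2 .
\]
The linear theory of Section 2 thus gives $w\in\E^1$, and then $w\in\E^2$. From the identities
\[
\partial_t^2w=\Delta w-b\,\partial_tw+F(w),\qquad
\partial_t^3w=\Delta\partial_tw-b\,\partial_t^2w+F'(w)\partial_tw
\]
and the support property, we see that $Z^\mu w\in\E^0$ for $|\mu|\le2$. At $t=0$, these identities and the boundedness of multiplication by $b$ on $H^2$ show that the data of $Z^\mu w$ are $O(\varepsilon)$ in $H^2\times L^2$. Finally, $PZ^\mu w=Z^\mu F(w)\in L^\infty_{\mathrm{loc}}([0,\infty);L^2)$. Setting $M(T)=\|Z^{\le2}w\|_{X_T}$, we conclude from \eqref{inhom} that
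\begin{equation}\label{apriori}
M(T)+\sup_{0\le t\le T}\|Z^{\le2}w(t)\|_{\ul}\lesssim\varepsilon+\int_0^T\|Z^{\le2}F(w)\|_Y\,dt .
\end{equation}

\subsection{The nonlinear estimate}

The chain rule and \eqref{F} give
\[
|Z^{\le2}F(w)|\lesssim|w|^{p-1}|Z^{\le2}w|+|w|^{p-2}|Zw|^2 .
\]
For almost every $(t,r)$, the embeddings $H^2(\S^2)\subset L^\infty(\S^2)$ and $H^1(\S^2)\subset L^4(\S^2)$ show that
\[
\|w\|_{L^\infty_\omega}+\|Zw\|_{L^4_\omega}\lesssim\|Z^{\le2}w\|_{L^2_\omega}.
\]
Hence $\|Z^{\le2}F(w)\|_{L^2_\omega}\lesssim\|Z^{\le2}w\|_{L^2_\omega}^p$, that is, $[Z^{\le2}F(w)]\lesssim r^{1-p}[Z^{\le2}w]^p$. We multiply by $r^\gamma$ and integrate. Since $\gamma+1-p=p\gamma-2$, this gives
\begin{equation}\label{nonlinear}
\int_0^T\|Z^{\le2}F(w)\|_Y\,dt\lesssim M(T)^p .
\end{equation}

\subsection{Boundedness}

By \eqref{apriori} and \eqref{nonlinear}, there is a constant $C_0$ such that
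\begin{equation}\label{boot}
M(T)+\sup_{0\le t\le T}\|Z^{\le2}w(t)\|_{\ul}\le C_0\varepsilon+C_0M(T)^p\qquad\text{for all } T\ge0 .
\end{equation}
By \eqref{trace} and \eqref{exponents}, the integrands defining $M(T)$ are bounded for $t\le T$, and they vanish for $r>R+t$. So $M$ is finite and continuous, with $M(0)=0$. If $\varepsilon$ is so small that $(2C_0\varepsilon)^p<\varepsilon$, then \eqref{boot} prevents $M$ from taking the value $2C_0\varepsilon$. Thus $M(T)<2C_0\varepsilon$ for all $T$, and \eqref{boot} yields
\begin{equation}\label{ulbound}
\sup_{t\ge0}\|Z^{\le2}w(t)\|_{\ul}\le2C_0\varepsilon .
\end{equation}

To remove the truncation, we write the equation as
\[
(1-\Delta)w=w+F(w)-b\,\partial_tw-\partial_t^2w .
\]
Since $|F(w)|\lesssim|w|$, the right side is $O(\varepsilon)$ in $\ul$ by \eqref{ulbound}, uniformly in $t$. The operator $(1-\Delta)^{-1}$ is convolution with $e^{-|x|}/(4\pi|x|)$, whose $L^2$ norms over the unit lattice cubes are summable. The Schwarz inequality on each cube therefore gives $\|w\|_{L^\infty_{t,x}}\lesssim\varepsilon$. For small $\varepsilon$ we have $|w|\le\eta$ everywhere, so $F(w)=F_p(w)$ and $w$ solves \eqref{main}. This proves Theorem \ref{main_thm}. \qed

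\end{document}
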